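\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\doublecut}{\textsc{Node\-Double\-Cut}}
\newcommand{\bicut}{\textsc{Node\-Bi\-Cut}}
\newcommand{\posetcut}{\textsc{$\Pi$-Node\-Cut}}
\newcommand{\stlin}{\textsc{$(s,*,t)$-Node\-Lin\-3\-Cut}}
\newcommand{\link}{\textsc{Node\-Lin-$k$-Cut}}
\newcommand{\kbicut}{\textsc{Node-$k$-Bi\-Cut}}
\newenvironment{algo}[1]
{\par\medskip\hrule\vspace{1mm}\noindent\textbf{#1}\par\vspace{1mm}\hrule\begin{enumerate}}
{\end{enumerate}\hrule\medskip}

\title{Tight approximations for global node cuts in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

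\begin{document}
\maketitle

\begin{abstract}
In a global cut problem, the algorithm may choose which terminals to separate. B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu showed that, under the Unique Games Conjecture (UGC), the best approximation factors for node-weighted global double cut and global bicut lie between $3/2$ and $2$. We close both gaps.
\begin{enumerate}
\item We give a randomized polynomial-time $3/2$-approximation for deleting a minimum weight set of nodes so that the remaining digraph has no spanning arborescence.
\item We give a randomized polynomial-time $3/2$-approximation for deleting a minimum weight set of nodes so that some two remaining nodes cannot reach each other.
\item More generally, fix a bounded poset with $h\ge3$ elements. We give a randomized $(2-2/h)$-approximation for deleting nodes so that the remaining digraph has a monotone map onto the poset, and show that this factor is tight under UGC.
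\end{enumerate}
The algorithms either find a cheap solution directly, or learn enough about the sides of an optimal solution to round a linear program. The sides are learned by a flow-based random contraction for double cut and by random pivoting for bicut.
\end{abstract}

\section{Introduction}
Double cut and bicut are two extensions of global minimum cut to directed graphs. B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu \cite{BCKLX} asked how much easier these problems are than their fixed-terminal counterparts. For edge-weighted global bicut they obtained a $(2-1/448)$-approximation, although the fixed-terminal problem is hard to approximate below $2$ under UGC. Cong, Xu and Yu \cite{CXY} have very recently solved edge-weighted global bicut exactly, and edge-weighted double cut was already known to be in P \cite{BP}. The two node-weighted global problems are NP-hard, and to our knowledge no constant factor below $2$ was known for either. We determine the optimal factor for both. Table \ref{tab} summarizes the results.

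Throughout, the input is a digraph $D=(V,E)$ on $n$ nodes with nonnegative integer node weights $w$. A \emph{randomized $\alpha$-approximation} runs in polynomial time, returns a feasible solution whenever there is one, and with probability at least $1-2^{-n}$ returns one of weight at most $\alpha$ times the optimum.

\medskip
\noindent{\bf Double Cut.}
A set $U\subseteq V$ is a \emph{double cut} if $D-U$ has two nodes $s,t$ such that no node of $D-U$ reaches both. For $U\neq V$, this holds exactly when $D-U$ has no spanning arborescence. \doublecut\ asks for a double cut of minimum weight. With unit weights, the optimum determines how many node failures synchronous consensus can tolerate in the network $D$ \cite{TV}.

\medskip
\noindent{\bf Results for double cut.}
\doublecut\ has a $2$-approximation, and under UGC it is NP-hard to approximate within $3/2-\epsilon$. If $s$ and $t$ are prescribed, the hardness rises to $2-\epsilon$ \cite[Theorems 1.1--1.3]{BCKLX}. We match the lower bound for the global problem.

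\begin{theorem}\label{thm:double}
There is a randomized $3/2$-approximation for \doublecut.
\end{theorem}

\noindent{\bf Bicut.}
A set $U\subseteq V$ is a \emph{bicut} if $D-U$ has two nodes neither of which reaches the other. \bicut\ asks for a bicut of minimum weight.

\medskip
\noindent{\bf Results for bicut.}
The known bounds are the same as for double cut. There is a $2$-approximation, and under UGC the problem is hard within $3/2-\epsilon$ \cite[Theorem 1.5]{BCKLX}, or within $2-\epsilon$ if the two nodes are prescribed \cite{CM,Lee}. Again the lower bound is the right one.

\begin{theorem}\label{thm:bicut}
There is a randomized $3/2$-approximation for \bicut.
\end{theorem}

Assuming UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, neither constant can be improved. A proof of UGC was announced in September 2026 \cite{UGT}. We keep the hypothesis visible in hardness statements, and our algorithms do not depend on it. The exponents in our running times are large, and we leave open whether the algorithms can be derandomized.

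\subsection{Additional Results on Generalizations and Variants}
\noindent{\bf Cuts with a poset pattern.}
Theorem \ref{thm:bicut} is a special case of a more general result. Fix a poset $\Pi$ with $h\ge3$ elements that is \emph{bounded}, meaning that it has a least element $\bot$ and a greatest element $\top$. A map $\phi$ from the nodes of a digraph to $\Pi$ is \emph{monotone} if $\phi(u)\le\phi(v)$ for every arc $uv$. In \posetcut, the input also specifies distinct nodes $a,b$. The goal is to find a minimum weight set $U\subseteq V\setminus\{a,b\}$ such that $D-U$ has a monotone surjection $\phi$ onto $\Pi$ with $\phi(a)=\bot$ and $\phi(b)=\top$. The edge-deletion analogue is solvable in polynomial time \cite{CXY}.

\begin{theorem}\label{thm:poset}
For every fixed bounded poset $\Pi$ with $h\ge3$ elements, there is a randomized $(2-2/h)$-approximation for \posetcut.
\end{theorem}

\begin{theorem}\label{thm:hard}
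Assume UGC. For every such $\Pi$ and every $\epsilon>0$, it is NP-hard to approximate \posetcut\ within $2-2/h-\epsilon$.
\end{theorem}

\noindent{\bf Linear cuts and $k$-bicut.}
In \stlin, the nodes $s,t$ are given and may not be deleted. The remaining graph must have a node $r$ such that there is no $s\to r$, $r\to t$ or $s\to t$ path. In \link, where $k\ge3$, the remaining graph must have at least $k$ strong components. In \kbicut, where $k\ge2$, it must have $k$ nodes none of which reaches another.

\begin{corollary}\label{cor}
For fixed $k$, the problems \stlin, \link\ and \kbicut\ have randomized approximations with factors $4/3$, $2-2/k$ and $2-2/(k+2)$, respectively. Under UGC, every smaller constant factor is NP-hard to achieve.
\end{corollary}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Problem} & {\bf Previous factor} & {\bf This work} & {\bf Hardness under UGC}\\
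\hline
\doublecut & $2$ \cite{BCKLX} & $3/2$ (Thm \ref{thm:double}) & $3/2-\epsilon$ \cite{BCKLX}\\
\bicut & $2$ \cite{BCKLX} & $3/2$ (Thm \ref{thm:bicut}) & $3/2-\epsilon$ \cite{BCKLX}\\
\stlin & $\sqrt2$ \cite{BCKM} & $4/3$ (Cor \ref{cor}) & $4/3-\epsilon$ \cite{BCKLX}\\
\posetcut & -- & $2-2/h$ (Thm \ref{thm:poset}) & $2-2/h-\epsilon$ (Thm \ref{thm:hard})\\
\hline
\end{tabular}
\caption{Global node-deletion problems in directed graphs.}
\label{tab}
\end{table}

\subsection{Related Work}
B\'erczi, Chandrasekaran, Kir\'aly and Madan \cite{BCKM} gave a tight $\sqrt2$-approximation for fixed-terminal linear $3$-cut by randomized rounding with carefully chosen distributions. Our rounding for double cut is in the same spirit, with a different relaxation and distribution.

Random contraction is due to Karger (see \cite{KS}). It has been extended to hypergraphs and hedge graphs \cite{GKP,CXYu}, where one step may merge many nodes, as it does in our process. Our contracted sets also carry roots, and the merging probabilities come from flows to these roots.

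We take the poset viewpoint from Cong, Xu and Yu \cite{CXY}. They too add terminals greedily and then compare cut values with a threshold, and Lemma \ref{lem:terminals} is a two-sided form of that step. The use of crossing cuts to build a cheap solution, which underlies Lemma \ref{lem:independent}, appears in the linear $3$-cut algorithm of \cite{BCKLX}. The pivoting in Lemma \ref{lem:pivot} is a weighted, randomized relative of Yannakakis's protocol for clique versus independent set \cite{Yan}.

\subsection{Preliminaries}\label{sec:prelim}
For $X\subseteq V$, let $N(X)$ be the set of nodes outside $X$ that have an arc into $X$. Let $N[X]:=X\cup N(X)$ and $\kappa(X):=w(N(X))$. We have $N[X\cup Y]=N[X]\cup N[Y]$, so $\kappa(X)=w(N[X])-w(X)$ is submodular. A set $U$ is a double cut if and only if there are disjoint nonempty $S,T\subseteq V\setminus U$ with $N(S)\cup N(T)\subseteq U$. For the forward direction, take the nodes that reach $s$ and those that reach $t$.

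\begin{theorem}[Hochbaum \cite{Hoc}]\label{thm:hoc}
Given a node-weighted graph with a proper $h$-colouring, $h\ge2$, one can find in polynomial time a vertex cover of weight at most $2-2/h$ times the minimum.
\end{theorem}

The same guarantee holds among the covers that avoid a given independent set: take all its neighbours, and apply the theorem to the rest of the graph.

\medskip
\noindent{\bf Normalization.}
Our target factor is $\alpha=2-2/h$, with $h=4$ for double cut. Let $\OPT$ denote the optimum. Some feasible solution, if one exists, is found by trying all ways to keep only two nodes (only $h$ nodes for \posetcut). We make three reductions.

First, we may assume that the empty set is infeasible. For double cut this can be tested. For \posetcut, add a node $g$ of weight $0$ with arcs $bg$ and $ga$; every solution must delete it.

Second, we make all weights positive by replacing $w$ with $2hn\cdot w+1$. An $\alpha$-approximate solution for the new weights has old weight less than $\alpha\OPT+1/h$. Since $h\alpha$ is an integer, its old weight is at most $\alpha\OPT$.

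Third, we try each power of two $B\le 2w(V)$ and truncate the weights at $2B$. When $\OPT\le B<2\OPT$, truncation changes neither the family of sets of weight less than $2\OPT$ nor their weights. Thus we may assume that we know a number $B$ with
\begin{equation}\label{eq:norm}
0<\OPT\le B<2\OPT\qquad\text{and}\qquad 0<w(v)\le 2B\quad\text{for all }v\in V.
\end{equation}

Our algorithms generate only feasible solutions and return the lightest one. By repetition, it suffices to show that one run succeeds with probability $n^{-O(1)}$.

\section{Approximation for \doublecut}\label{sec:double}
In this section we prove Theorem \ref{thm:double}. Fix an optimal double cut $U$ and disjoint nonempty sets $S,T\subseteq V\setminus U$ with $N(S)\cup N(T)\subseteq U$. We describe two kinds of sets, either of which suffices for a $3/2$-approximation. We then show that random contraction produces one of them with inverse polynomial probability.

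\subsection{Rounding with a Known Bipartition}
\begin{lemma}\label{lem:round}
There is a polynomial-time algorithm that takes a set $V_1\subseteq V$ and returns a list of double cuts. If $S\subseteq V_1$ and $T\cap V_1=\emptyset$, then one of them has weight at most $\frac32\OPT$.
\end{lemma}

\begin{proof}
Let $V_2:=V\setminus V_1$. For each $s\in V_1$ and $t\in V_2$ we solve the following LP, skipping the pair if it is infeasible.
\begin{align*}
\min\ \sum_{v\in V}&w(v)x_v\\
p_v&\le p_u+x_u &&\text{for } uv\in E\text{ with }u,v\text{ in the same part},\\
p_v&\le x_u &&\text{for } uv\in E\text{ with }u,v\text{ in different parts},\\
p_v+x_v&\le1,\quad p_v,x_v\ge0 &&\text{for } v\in V,\\
p_s&=p_t=1.
\end{align*}
If $s\in S\subseteq V_1$ and $t\in T\subseteq V_2$, then the indicator vectors $p$ of $S\cup T$ and $x$ of $U$ are feasible. Hence it suffices to round a feasible solution with a loss of $3/2$.

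\begin{algo}{Rounding Algorithm}
\item Choose $(\theta_1,\theta_2)$ as follows:
\begin{enumerate}[(a)]
\item with probability $1/2$, take $\theta_1$ uniform in $(1/4,3/4)$ and $\theta_2=1-\theta_1$;
\item with probability $1/8$, take $\theta_1=\theta_2$ uniform in $(1/2,3/4)$;
\item with probability $3/8$, take $\theta_1=\theta_2$ uniform in $(3/4,1)$.
\end{enumerate}
\item Return $C:=\bigcup_{i=1,2}\{u\in V_i:\ p_u<\theta_i\le p_u+x_u\ \text{ or }\ \theta_{3-i}\le x_u\}$.
\end{algo}

\begin{claim}
For all $\theta_1,\theta_2\in(0,1]$, the set $C$ is a double cut.
\end{claim}
\begin{proof}
Let $S_i:=\{v\in V_i\setminus C:p_v\ge\theta_i\}$. Since $x_s=x_t=0$, we have $s\in S_1$ and $t\in S_2$. Consider an arc $uv$ with $v\in S_i$. If $u\in V_i$, then $p_u+x_u\ge\theta_i$, so $u\in S_i\cup C$. Otherwise $x_u\ge\theta_i$, so $u\in C$. Thus $N(S_1)\cup N(S_2)\subseteq C$.
\end{proof}

\begin{claim}
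Every node $u$ belongs to $C$ with probability at most $\frac32x_u$.
\end{claim}
\begin{proof}
The distribution is symmetric in $\theta_1,\theta_2$, so assume $u\in V_1$. Write $p=p_u$, $x=x_u$ and $r=1-p-x$. Let $J=(p,p+x]$, and let $\ell$ be the length of $J\cap[0,1/2]$. The density of $\theta_1$ is $0$ on $(0,1/4)$, $1$ on $(1/4,1/2)$, and $3/2$ on $(1/2,1)$. Therefore
\[
\Pr[\theta_1\in J]\le \tfrac32x-\tfrac12\ell.
\]
It remains to show that the event $\mathcal E=\{\theta_2\le x,\ \theta_1\notin J\}$ has probability at most $\ell/2$.

In cases (b) and (c), $\theta_2\le x$ implies $p\le1-x<1/2<\theta_1\le x$. Then $\theta_1\in J$, so $\mathcal E$ does not occur. In case (a), $\theta_2\le x$ implies $\theta_1\ge1-x\ge p$. Up to a null event, $\mathcal E$ then requires $\theta_1>p+x$, that is, $\theta_2<r$. Setting $\mu:=\min\{x,r\}\le1/2$, we obtain
\[
\Pr[\mathcal E]\le\max\{0,\mu-1/4\}.
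\]
If $\mu>1/4$, then $1/2-p=x+r-1/2>0$, and so $\ell=\min\{x,\,x+r-1/2\}\ge2\mu-1/2$, as required.
\end{proof}

The set $C$ depends only on how $\theta_1,\theta_2$ compare with the numbers $p_v$, $x_v$ and $p_v+x_v$. We can therefore list all $O(n^2)$ outcomes.
\end{proof}

\subsection{Completing One Side}
The second kind of set need not contain $S$. Instead, its in-neighbours outside $U$ must be light.

\begin{lemma}\label{lem:complete}
There is a polynomial-time algorithm that takes a set $X\subseteq V$ and returns a list of double cuts. If $X\cap S\ne\emptyset$, $X\cap T=\emptyset$ and $w(N(X)\setminus U)\le\OPT/2$, then one of them has weight at most $\frac32\OPT$.
\end{lemma}
\begin{proof}
Let $Y$ range over $X$ and all singletons, and let $s\in Y$ and $t\notin N[Y]$. By a minimum cut computation, find a lightest set $C$, if one exists, such that $N(Y)\subseteq C\subseteq V\setminus\{s,t\}$ and no node of $Y\setminus C$ reaches $t$ in $D-C$. Every node that reaches $s$ in $D-C$ lies in $Y$, so $C$ is a double cut. List all these sets.

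Suppose $X$ satisfies the hypothesis. If $T\not\subseteq N(X)$, take $Y=X$, $s\in X\cap S$ and $t\in T\setminus N(X)$. Then $U\cup N(X)$ is a candidate for $C$ and has weight at most $\frac32\OPT$. If $T\subseteq N(X)$, then $w(T)\le\OPT/2$. Take $Y=\{s\}$ with $s\in T$, and take $t\in S$. Then $U\cup N(Y)$ is a candidate, and it is contained in $U\cup T$.
\end{proof}

\subsection{Random Contraction}
We maintain a partition of $V$ into \emph{groups}, where each group $G$ has a \emph{root} $r_G\in G$. A \emph{$G$-path} is a directed path that starts outside $G$, has all its other nodes in $G$, and ends at $r_G$. Give each node $z\notin G$ capacity $w(z)$, and each node $z\in G\setminus\{r_G\}$ capacity $5w(z)$. The root has unlimited capacity.

Compute a maximum flow on $G$-paths subject to these capacities, and let $f_G(z)\le w(z)$ be the amount that starts at $z$. Take a minimum capacity set of nodes meeting all $G$-paths. Let $X_G\subseteq G$ consist of the nodes that still reach $r_G$ inside $G$ after this set is removed. Then $N(X_G)$ is contained in the removed set and meets all $G$-paths, so it is a minimum cut. By the max-flow min-cut theorem, its capacity is $f_G(V)$ and all its nodes are saturated. In particular,
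\begin{equation}\label{eq:flow}
5w(N(X_G)\cap G)\le f_G(V),\qquad f_G(z)=w(z)\ \text{ for } z\in N(X_G)\setminus G.
\end{equation}

\begin{algo}{Contraction Algorithm for \doublecut}
\item Start with the partition into singletons.
\item Make $M:=\lceil2560\,n\ln n\rceil$ steps of the following kind.
\begin{enumerate}[(a)]
\item Pick $z\in V$ uniformly and \emph{activate} it with probability $w(z)/(2B)$.
\item If $z$ is activated, then each group $G$ not containing $z$ is, independently with probability $f_G(z)/(40w(z))$, \emph{absorbed} into the group containing $z$. The latter group keeps its root.
\end{enumerate}
\item For every partition encountered, apply Lemma \ref{lem:round} to each union of at most $80$ groups, and apply Lemma \ref{lem:complete} to each set $X_G$.
\end{algo}

For $Y\in\{S,T\}$, a \emph{$Y$-group} is a group whose root lies in $Y$. A partition is \emph{faithful} if, for both choices of $Y$, every group meeting $Y$ is a $Y$-group. The initial partition is faithful. In a faithful partition, the $S$-groups cover $S$ and avoid $T$.

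Call a faithful partition \emph{useful} if it has at most $80$ $S$-groups, or if some $S$-group $G$ satisfies $w(N(X_G)\setminus U)\le\OPT/2$. By Lemmas \ref{lem:round} and \ref{lem:complete}, the algorithm finds a $3/2$-approximate solution if it encounters a useful partition.

The absorption of $G$ is \emph{wrong} if $G$ is a $Y$-group and $z\notin Y$, for some $Y\in\{S,T\}$. A step is \emph{safe} if it activates no node of $U$ and makes no wrong absorption.

Safe steps preserve faithfulness. Indeed, suppose the enlarged group meets $Y$. If an absorbed group meets $Y$, then it is a $Y$-group, and so $z\in Y$. In every case, then, the old group of $z$ meets $Y$, and its root lies in $Y$.

\begin{lemma}\label{lem:step}
Consider a faithful partition that is not useful and has $m$ $S$-groups. The next step is safe with probability at least $1-1/n$. Conditioned on its being safe, the number of $S$-groups decreases by at least $m/(2560n)$ in expectation.
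\end{lemma}
\begin{proof}
Let $W:=2nB$, so that $z$ is activated with probability $w(z)/W$. Let $G$ be a $Y$-group. A $G$-path that starts outside $U\cup Y$ has an inner node in $N(Y)\subseteq U$, and this node lies in $G$. Hence
\begin{equation}\label{eq:leak}
f_G(V\setminus(U\cup Y))\le5w(U\cap G).
\end{equation}
For $z\notin U$, let $\beta(z)$ be the expected number of wrong absorptions given that $z$ is activated. Summing \eqref{eq:leak} over the $S$-groups and $T$-groups, which are pairwise disjoint, gives
\begin{equation}\label{eq:wrong}
\sum_{z\notin U}w(z)\beta(z)\le\frac{5\OPT}{40}=\frac{\OPT}{8}.
\end{equation}
Thus the step is unsafe with probability at most $\frac98\OPT/W\le1/n$.

Now let $G$ be an $S$-group and let $y:=f_G(V\setminus U)$. Then $f_G(V)\le y+\OPT$. The partition is not useful, so \eqref{eq:flow} gives
\[
\frac{\OPT}{2}<w(N(X_G)\setminus U)\le y+\frac{y+\OPT}{5}.
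\]
It follows that $y>\OPT/4$. Together with \eqref{eq:leak}, this yields
\begin{equation}\label{eq:good}
f_G(S)\ge\frac{\OPT}{4}-5w(U\cap G).
\end{equation}

If a node $z\in S$ is activated, only $T$-groups can be absorbed wrongly, and their choices are independent of the choice made for $G$. So the probability that $G$ is absorbed and the step is safe is at least
\[
\sum_{z\in S}\frac{w(z)}{W}\cdot\frac{f_G(z)}{40w(z)}\,(1-\beta(z))
\ \ge\ \frac{1}{40W}\left(\frac{\OPT}{8}-5w(U\cap G)\right).
\]
Here we used $f_G(z)\le w(z)$, \eqref{eq:wrong} and \eqref{eq:good}. Sum this over all $S$-groups. Since $m>80$ and $\OPT/W>1/(4n)$, the sum is at least
\[
\frac{\OPT}{40W}\left(\frac m8-5\right)\ge\frac{1}{160n}\cdot\frac{m}{16}=\frac{m}{2560n}.
\]
No new roots are ever created, so each absorbed $S$-group lowers the count by one. Dividing by the probability of a safe step can only increase the bound.
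\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Consider an auxiliary process that stops at the first useful partition, and until then draws each step from its distribution conditioned on being safe. All its partitions are faithful. Let $\Phi_j$ be $0$ if it reaches a useful partition within $j$ steps, and otherwise let $\Phi_j$ be the number of $S$-groups after $j$ steps. By Lemma \ref{lem:step},
\[
\E[\Phi_M]\le n\left(1-\frac1{2560n}\right)^M\le1.
\]
A nonzero value of $\Phi_M$ exceeds $80$. So the auxiliary process stops within $M$ steps with probability at least $79/80$.

Again by Lemma \ref{lem:step}, the algorithm follows each such stopped trajectory with at least $(1-1/n)^M$ times its probability in the auxiliary process. Hence the algorithm encounters a useful partition with probability at least $\frac{79}{80}(1-1/n)^M=n^{-O(1)}$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
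We use the following result of \cite[Sections 3.5 and 3.6]{BCKLX}. Under UGC, for every $h\ge3$ and $\epsilon>0$, weighted vertex cover in $h$-partite graphs with a given partition is NP-hard to approximate within $2-2/h-\epsilon$. Our reduction adapts the one given for node-weighted $3$-cut in that paper.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take an $h$-partite graph with parts $V_y$, $y\in\Pi$, and replace each edge by two opposite arcs. For each $y$, add a node $r_y$ joined in both directions to all of $V_y$. Give $r_y$ more than twice the total weight of the original graph, so that no $2$-approximate solution deletes it. For each $y\ne\bot,\top$, add the arcs $r_\bot r_y$ and $r_yr_\top$. Set $a=r_\bot$ and $b=r_\top$.

Let $U$ be a set of original nodes. If $U$ is a vertex cover, then sending $r_y$ and $V_y\setminus U$ to $y$ is a monotone surjection. Otherwise $D-U$ has fewer than $h$ strong components. A monotone map is constant on each of them, so it cannot be surjective.
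\end{proof}

\section{Approximation for \posetcut\ and \bicut}\label{sec:poset}
In this section we prove Theorem \ref{thm:poset} and derive its consequences. Constants hidden in the $O(\cdot)$ notation depend on $h$. Fix an optimal solution $U$ with its surjection $\phi$. Let $u^*$ be a heaviest node of $U$, so that $w(u^*)\ge\OPT/n$. For $x\in\Pi\setminus\{\top\}$, let
\[
A_x:=\{v\in V\setminus U:\phi(v)\le x\}.
\]
Then $N(A_x)\subseteq U$, $a\in A_x$ and $b\notin N[A_x]$. We will either find a $4/3$-approximate solution directly, or learn the sets $A_x$ well enough to reduce the problem to vertex cover. Set
\[
L:=4h,\qquad\delta:=\frac{B}{36L^2}.
\]

\subsection{An Auxiliary Digraph}
For $P,Q\subseteq V$, let $\calF(P,Q)$ be the family of sets $X$ with $P\subseteq X$ and $Q\cap N[X]=\emptyset$. This family is closed under union and intersection. Let $\lambda(P,Q)$ be the minimum of $\kappa$ over it, or $\infty$ if it is empty. The value and a minimizer are found by one minimum node cut computation.

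When $\lambda(P,Q)$ is finite, define a digraph $H(P,Q)$ on $V$. For $u\neq v$, it has the arc $uv$ if
\[
\lambda(P\cup\{v\},\,Q\cup\{u\})>\lambda(P,Q)+\delta .
\]

\begin{lemma}\label{lem:terminals}
For every $x\neq\top$ there are sets $P_x\ni a$ and $Q_x\ni b$, each of size at most $36L^2+1$, such that $\lambda(P_x,Q_x)\le\OPT$ and $H(P_x,Q_x)$ has no arc from $V\setminus(A_x\cup U)$ to $A_x$.
\end{lemma}
\begin{proof}
Start with $P=\{a\}$ and $Q=\{b\}$. While $H(P,Q)$ has such an arc $uv$, add $v$ to $P$ and $u$ to $Q$. The set $A_x$ stays in $\calF(P,Q)$, so $\lambda(P,Q)\le\OPT\le B$ throughout. Each iteration raises $\lambda(P,Q)$ by more than $\delta$, so there are at most $36L^2$ iterations.
\end{proof}

A set of nodes is \emph{independent} in a digraph if it spans no arc. A large independent set in $H(P,Q)$ gives many cuts with almost the same boundary, and these can be combined into a solution.

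\begin{lemma}\label{lem:independent}
Let $a\in P$, $b\in Q$ and $\lambda(P,Q)<\infty$. Given an independent set of size $L$ in $H(P,Q)$, one can find in polynomial time a feasible solution of weight at most $\frac54\lambda(P,Q)+\frac{B}{24}$.
\end{lemma}
\begin{proof}
For $X\in\calF(P,Q)$, define its \emph{excess} $e(X):=\kappa(X)-\lambda(P,Q)\ge0$. By submodularity,
\begin{equation}\label{eq:excess}
e(X\cap Y)+e(X\cup Y)\le e(X)+e(Y).
\end{equation}
Let $v_1,\dots,v_L$ be the independent set. For all $i\ne j$ we can find $X_{ij}\in\calF(P\cup\{v_i\},Q\cup\{v_j\})$ with $e(X_{ij})\le\delta$. Let $Y_i:=\bigcap_{j\ne i}X_{ij}$. Then $v_i\in Y_i$, and $v_j\notin N[Y_i]$ for $j\ne i$. By \eqref{eq:excess}, $e(Y_i)\le L\delta$.

Let $Z$ be the set of nodes that lie in at least two of the sets $Y_i$. Repeatedly replacing two incomparable sets by their union and intersection turns $Y_1,\dots,Y_L$ into a chain in $\calF(P,Q)$. This preserves the number of sets containing each node, so the second largest member of the chain is $Z$. By \eqref{eq:excess}, the total excess does not increase. Hence $Z\in\calF(P,Q)$ and $e(Z)\le L^2\delta$.

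Let $Z_i:=Z\cup Y_i$. The sets $Z_i\setminus Z$ are pairwise disjoint, and \eqref{eq:excess} gives $\kappa(Z_i)-\kappa(Z)\le e(Y_i)\le L\delta$. Since $N(Z_i)\cap N(Z)=N(Z)\setminus Z_i$, we have
\[
w(N(Z_i)\setminus N(Z))=\kappa(Z_i)-\kappa(Z)+w(N(Z)\cap Z_i)\le L\delta+w(N(Z)\cap Z_i).
\]
The $L$ sets $N(Z)\cap Z_i$ are disjoint. Renumber so that the first $h-2$ of them are the lightest. As $h-2\le L/4$, their total weight is at most $\kappa(Z)/4$. Thus $C:=N(Z)\cup\bigcup_{i\le h-2}N(Z_i)$ satisfies
\[
w(C)\le\tfrac54\kappa(Z)+\tfrac14L^2\delta\le\tfrac54\lambda(P,Q)+\tfrac32L^2\delta=\tfrac54\lambda(P,Q)+\tfrac{B}{24}.
\]

To see that $C$ is feasible, let $y_1,\dots,y_{h-2}$ be the elements of $\Pi\setminus\{\bot,\top\}$. In $D-C$, map $Z$ to $\bot$, map $Z_i\setminus Z$ to $y_i$ for $i\le h-2$, and map all other nodes to $\top$. No arc of $D-C$ enters $Z$ or any of these $Z_i$, so the map is monotone. The sets $Z$ and $Z_i$ lie in $\calF(P,Q)$, so $a$ and $b$ survive and are mapped to $\bot$ and $\top$. Finally, $Z\subseteq\bigcup_{j\ne i}Y_j$, so $v_i$ lies neither in $N[Z]$ nor in $N[Z_j]$ for $j\ne i$. Hence, for $i\le h-2$, the node $v_i$ survives and is mapped to $y_i$.
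\end{proof}

\subsection{Random Pivoting}
Suppose now that $H=H(P_x,Q_x)$ has no large independent set. We try to sort the nodes into those inside and those outside $A_x$. Nodes of $U$ may go to either side. We may also leave a set unsorted, provided that it is cheap to delete compared with the part of $U$ that it removes. Formally, a partition $(I,R,O)$ of $V$ is \emph{good for $x$} if
\begin{enumerate}[(i)]
\item $I\subseteq A_x\cup U$ and $O\cap A_x=\emptyset$, and
\item $w(R\setminus U)\le\frac1{3h}\,w\bigl((R\cap U)\cup\{u^*\}\bigr)$.
\end{enumerate}
Let $H^-[v]$ consist of $v$ and its in-neighbours in $H$, and let $H^+[v]$ consist of $v$ and its out-neighbours.

\begin{algo}{Pivoting Algorithm for a digraph $H$ on $V$}
\item Start with $(I,R,O)=(\emptyset,V,\emptyset)$.
\item While $R\neq\emptyset$, pick $v\in R$ with probability $w(v)/w(R)$ and toss a fair coin. On heads, move $H^-[v]\cap R$ to $I$. On tails, move $H^+[v]\cap R$ to $O$.
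\item Return all the partitions encountered (there are at most $n+1$).
\end{algo}

\begin{lemma}\label{lem:pivot}
If $H=H(P_x,Q_x)$ has no independent set of size $L$, then with probability $n^{-O(1)}$ one of the returned partitions is good for $x$.
\end{lemma}
\begin{proof}
Consider a partition that satisfies (i) but not (ii). Then
\begin{equation}\label{eq:notgood}
w(R\setminus U)>\frac{w(R)}{3h+1}\ge\frac{w(R)}{L}\qquad\text{and}\qquad w(R)>\frac{\OPT}{3hn}.
\end{equation}
Let $\gamma:=w(R)/(8L^2)$. Call $v\in R$ \emph{balanced} if both $H^-[v]\cap R$ and $H^+[v]\cap R$ have weight at least $\gamma$.

We first bound the weight of the unbalanced nodes. Let $Y:=\{v\in R:w(H^-[v]\cap R)<\gamma\}$. For every nonempty $Y'\subseteq Y$, double counting gives
\[
\sum_{v\in Y'}w(v)\,w(H^+[v]\cap Y')=\sum_{v\in Y'}w(v)\,w(H^-[v]\cap Y')<\gamma\, w(Y').
\]
So some $v\in Y'$ has $w\bigl((H^-[v]\cup H^+[v])\cap Y'\bigr)<2\gamma$. Starting from $Y'=Y$, repeatedly choose such a node and remove it together with its neighbours. The chosen nodes are independent, so $w(Y)\le2L\gamma=w(R)/(4L)$. The same argument applies to $H^+$. Thus the unbalanced nodes weigh at most $w(R)/(2L)$ in total.

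By \eqref{eq:notgood}, the next pivot $v$ is balanced and outside $U$ with probability at least $1/(2L)$. With a further probability of $1/2$, the coin shows heads if $v\in A_x$ and tails otherwise. By Lemma \ref{lem:terminals}, we have $H^-[v]\subseteq A_x\cup U$ in the first case and $H^+[v]\cap A_x=\emptyset$ in the second. So, with probability at least $1/(4L)$, the step preserves (i) and multiplies $w(R)$ by at most $1-1/(8L^2)$.

Initially (i) holds, and $w(R)<4n\OPT$ by \eqref{eq:norm}. By the second inequality in \eqref{eq:notgood}, condition (ii) is reached within $K:=\lceil8L^2\ln(12hn^2)\rceil$ such steps. The success probability is therefore at least $(4L)^{-K}=n^{-O(1)}$.
\end{proof}

\subsection{Reduction to Vertex Cover}
\begin{proof}[Proof of Theorem \ref{thm:poset}]
We guess the node $u^*$, the sets $P_x,Q_x$ for all $x\ne\top$, and a representative $r_y\in\phi^{-1}(y)$ for each $y\in\Pi$, with $r_\bot=a$ and $r_\top=b$. There are polynomially many guesses, and we run the following algorithm for each. A choice is discarded if one of its steps cannot be carried out.

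\begin{algo}{Approximation Algorithm for \posetcut}
\item Test by enumeration whether some $H(P_x,Q_x)$ has an independent set of size $L$. If so, record the solution from Lemma \ref{lem:independent} and stop.
\item Run the Pivoting Algorithm independently on each $H(P_x,Q_x)$.
\item For every way of choosing one returned partition $(I_x,R_x,O_x)$ for each $x\neq\top$:
\begin{enumerate}[(a)]
\item Let $R:=\bigl(\{u^*\}\cup\bigcup_xR_x\bigr)\setminus\{r_y:y\in\Pi\}$.
\item Define $\psi:V\setminus R\to\Pi$ as follows. Set $\psi(r_y)=y$. For any other $v$, let $\psi(v)$ be the unique $y$ with $\{x\ne\top:v\in I_x\}=\{x\ne\top:y\le x\}$, or $\top$ if there is none.
\item Form the undirected graph $\Gamma$ on $V\setminus R$ that has an edge $\{u,v\}$ for every arc $uv$ with $\psi(u)\not\le\psi(v)$. The map $\psi$ is a proper $h$-colouring of $\Gamma$.
\item Use Theorem \ref{thm:hoc} to find a vertex cover $C$ of $\Gamma$ that avoids the representatives. Record $R\cup C$.
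\end{enumerate}
\end{algo}

Every recorded set $R\cup C$ is feasible, because $\psi$ is monotone on $D-(R\cup C)$ and all representatives survive.

Consider the correct guess. If the algorithm stops in Step 1, its solution weighs at most
\[
\tfrac54\OPT+\tfrac{B}{24}<\tfrac43\OPT\le(2-2/h)\OPT.
\]
Otherwise, by Lemma \ref{lem:pivot}, with probability $n^{-O(1)}$ some choice in Step 3 is good for every $x$. Fix such a choice.

By (i), a node $v\notin R\cup U$ that is not a representative lies in $I_x$ exactly when $\phi(v)\le x$. Hence $\psi$ agrees with $\phi$ outside $R\cup U$. It follows that $U\setminus R$ is a vertex cover of $\Gamma$ that avoids the representatives, and so $w(C)\le(2-2/h)\,w(U\setminus R)$.

Each set $(R_x\cap U)\cup\{u^*\}$ is contained in $R\cap U$. Summing (ii) over $x$ therefore gives $w(R\setminus U)\le\frac13w(R\cap U)$. We conclude that
\[
w(R\cup C)\le\tfrac43\,w(R\cap U)+(2-2/h)\,w(U\setminus R)\le(2-2/h)\OPT.\qedhere
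\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bicut} and Corollary \ref{cor}]
For \kbicut, let $\Pi$ consist of $\bot$, $\top$ and $k$ pairwise incomparable elements $y_1,\dots,y_k$, and add $a,b$ to $D$ as isolated nodes. Under a monotone surjection, preimages of $y_1,\dots,y_k$ are original nodes, none of which reaches another. Conversely, suppose $t_1,\dots,t_k$ are such nodes in $D-U$. Map the strong component of $t_i$ to $y_i$. Map $b$ and every other node reachable from some $t_i$ to $\top$, and map the rest to $\bot$. This is a monotone surjection. Theorem \ref{thm:poset} thus gives the factor $2-2/(k+2)$. The case $k=2$ is Theorem \ref{thm:bicut}.

\stlin\ is \posetcut\ for the three-element chain with $a=t$ and $b=s$. Given $r$, map the nodes that reach $t$ to $\bot$, the other nodes that reach $r$ to the middle element, and the rest to $\top$. Conversely, any preimage of the middle element can serve as $r$. For \link, topological ordering shows that a digraph has at least $k$ strong components exactly when it has a monotone surjection onto the $k$-element chain. So it suffices to try all pairs $a,b$.

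For the lower bounds, use the instance from Section \ref{sec:hard} with the respective poset. That proof applies unchanged to the two linear cut problems. For \kbicut, each surviving node is strongly connected to some $r_y$. Moreover, $r_\bot$ reaches every node and every node reaches $r_\top$. So $U$ is feasible exactly when none of $r_{y_1},\dots,r_{y_k}$ reaches another. This holds if $U$ is a vertex cover. An uncovered edge makes two of the nodes $r_y$ strongly connected, and then some $r_{y_i}$ reaches another $r_{y_j}$, either directly or through $r_\bot$ or $r_\top$.
\end{proof}

\end{document}
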